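# The coordinate-wise JKO scheme for Vlasov–Fokker–Planck is an Euler scheme up to a small martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of S. Park's theorem that the coordinate-wise minimizing movement scheme converges to the solution of the Vlasov–Fokker–Planck equation. One variational step equals, in law, one Euler step for the Langevin dynamics minus a reverse martingale increment. The total variance of these increments is bounded by a telescoping sum of entropies, and Gronwall's lemma finishes the proof. The argument also gives a rate of convergence, and needs no uniform bound on the initial energy or Fisher information.

## 1. Introduction

### Setting

Fix $\alpha,T>0$. Let $V,W\in C^1(\mathbb R^d)$ have Lipschitz gradients, with $W$ even. Write $z=(x,v)$, let $\mathcal P_2$ be the probability measures on $\mathbb R^{2d}$ with finite second moment, and let $\mathsf W_p$ be the Wasserstein distance. Put
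$$F[\mu](x)=\nabla V(x)+\int\nabla W(x-y)\,d\mu(y,w),\qquad b[\mu](x,v)=\big(v,\,-F[\mu](x)-\alpha v\big).$$
The Vlasov–Fokker–Planck equation is
$$\partial_t\mu_t+\nabla\cdot(b[\mu_t]\mu_t)=\alpha\Delta_v\mu_t.\tag{1}$$
A *weak solution* is a narrowly continuous curve $(\mu_t)_{t\in[0,T]}$ of probability measures, with bounded second moments, that satisfies (1) in distributions.

Let $S(\mu)=-\int g\log g$ if $\mu$ has density $g$, and $S(\mu)=-\infty$ otherwise. The energy is
$$\mathcal H(\mu)=\int\Big(V(x)+\frac{|v|^2}2\Big)d\mu+\frac12\iint W(x-y)\,d\mu\,d\mu-S(\mu).$$
Its domain is $\mathcal D=\{\mu\in\mathcal P_2:S(\mu)>-\infty\}$. The distance with fixed $x$-marginal is
$$\mathsf W_v^2(\mu,\nu)=\inf\{\mathbb E|Q-P|^2:\ (X,P)\sim\mu,\ (X,Q)\sim\nu\},$$
with $\inf\emptyset=\infty$. The distance $\mathsf W_x$ is defined symmetrically.

Let $h=T/N$ and $\rho_0=\mu_0^N\in\mathcal D$. Park's scheme is
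$$\begin{aligned}
\bar\rho_{k+1}&=\operatorname*{argmin}_{\nu\in\mathcal P_2}\ \frac{\mathsf W_v^2(\rho_k,\nu)}{2h}+\int v\cdot F[\nu](x)\,d\nu+\alpha\mathcal H(\nu),\\
\rho_{k+1}&=\operatorname*{argmin}_{\nu\in\mathcal P_2}\ \frac{\mathsf W_x^2(\bar\rho_{k+1},\nu)}{2h}-\int x\cdot v\,d\nu .
\end{aligned}\tag{2}$$
Its piecewise constant interpolation is $\mu_t^N=\rho_{\lfloor t/h\rfloor}$.

### Previous results

Park [11, Theorem 7.4] assumes that $\mu_0^N\to\mu_0\in\mathcal D$ narrowly, and that either (i) $\inf\mathcal H>-\infty$ or (ii) $\mathcal H$ has finite $\mathsf W_v$-slope at $\mu_0$. He concludes that $\mu_t^N\to\mu_t$ narrowly for every $t$, where $\mu\in AC([0,T];\mathcal P_2)$ is the unique weak solution of (1).

His proof takes the convergence of the initial data to include a uniform bound on their second moments. Some condition of this kind is necessary, as the example in Section 6 shows. The proof develops a calculus for $\mathsf W_v$, including a Benamou–Brenier formula, stability of optimal maps, displacement convexity, slopes and subdifferentials. It then gives a separate compactness argument for each of (i) and (ii).

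I know of no other proof for this scheme. Related kinetic schemes were treated by Huang–Jordan [8], Carlen–Gangbo [4], Duong–Peletier–Zimmer [5] and Adams–Duong–dos Reis [1]. Recently Brigati–Carlier–Dolbeault–Quattrocchi [3] treated nonlinear diffusion without potentials. These works follow the method of Jordan–Kinderlehrer–Otto [9]: moment and energy estimates, equicontinuity, extraction of a subsequence, and passage to the limit in a discrete weak formulation.

### The result

**Theorem.** *Let $\mu_0\in\mathcal P_2$ and $\mu_0^N\in\mathcal D$.*

*(a) The scheme (2) has a unique solution. Equation (1) has a unique weak solution $\mu$ starting at $\mu_0$. If $\mu_0\in\mathcal D$, then $\mu\in AC^2([0,T];\mathcal P_2)$.*

*(b) For $p\in[1,2]$ and $N\ge N_0$,*
$$\sup_{t\le T}\mathsf W_p(\mu_t^N,\mu_t)\le C\big(\mathsf W_p(\mu_0^N,\mu_0)+h^{1/4}\big).\tag{3}$$
*Here $C$ and $N_0$ depend only on $d,\alpha,T,V,W$ and a bound on the $p$-th moment of $\mu_0$.*

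Narrow convergence with bounded second moments implies $\mathsf W_1$-convergence. So the case $p=1$ contains both cases of Park's theorem, and uses neither (i) nor (ii).

The new ingredient is Lemma 2, which realizes a variational step as a random walk step with an orthogonal correction. It replaces both the calculus for $\mathsf W_v$ and the compactness method by a direct comparison of two recursions. To my knowledge, the rate (3) and the removal of (i) and (ii) are also new.

Sections 2–5 contain the whole proof and use no result of [11]. Section 6 discusses the hypotheses on the initial data.

The first variation and the telescoping of entropy come from [9]. Invariance of entropy under free transport is used as in [11]. The final comparison is the usual synchronous coupling [13], and the use of a reverse martingale recalls the Lyons–Zheng decomposition. A comparison of a minimizing step with a resolvent appears, for a martingale transport cost, in [2].

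## 2. Standard facts

Constants $C$ have the dependence stated in the theorem, and $\|\cdot\|_p$ is the $L^p$ norm of a random vector.

**Strassen's theorem** [12, Theorem 8]. Let $\nu,\nu'$ be probability measures on $\mathbb R^n$ with finite first moments, and suppose $\int f\,d\nu\le\int f\,d\nu'$ for all convex $f$. Then there are $Y\sim\nu$ and $Y'\sim\nu'$ with $\mathbb E[Y'\mid Y]=Y$.

It suffices to test smooth convex $f$ with bounded Hessian. Indeed, a convex function is an increasing limit of Lipschitz convex functions, and these can be mollified.

**Entropy.** Write $S(Z)$ for the entropy of the law of $Z$. We use the change of variables formula, the chain rule $S(X,Q)=S(X)+S(Q\mid X)$, and the fact that conditioning decreases entropy. In $\mathbb R^n$ we also have
$$S(Z)\le c_n+\mathbb E|Z|.\tag{4}$$
The difference of the two sides is the relative entropy with respect to the probability density $e^{-c_n-|z|}$. Since relative entropy is narrowly lower semicontinuous, so is $-S$ on sets with bounded second moments.

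**The Langevin process.** If $Z=(X,P)\sim\mu$ and $Z'=(X',P')\sim\mu'$, then
$$|F[\mu](X)-F[\mu'](X')|\le C\big(|Z-Z'|+\mathbb E|Z-Z'|\big).\tag{5}$$
Thus $Z\mapsto b[\operatorname{Law}Z](Z)$ is Lipschitz on each $L^p$. Let $B$ be a Brownian motion in $\mathbb R^d$, independent of $\tilde Z_0\sim\mu_0$. Picard iteration in $C([0,T];L^2)$ gives a unique solution of
$$\tilde Z_t=\tilde Z_0+\int_0^tb[\mu_s](\tilde Z_s)\,ds+(0,\sqrt{2\alpha}\,B_t),\qquad\mu_t=\operatorname{Law}\tilde Z_t.\tag{6}$$
By Itô's formula, $\mu$ is a weak solution of (1). By Gronwall's lemma,
$$\|\tilde Z_t\|_p\le C,\qquad\|\tilde Z_t-\tilde Z_s\|_p\le C|t-s|^{1/2}.\tag{7}$$

## 3. One step of the scheme

Put $\lambda=1+\alpha h$ and $\tau=\alpha h/\lambda$, and define
$$K_k(x,v)=\Big(x,\frac{v-hF[\rho_k](x)}\lambda\Big),\qquad\Phi(x,v)=(x+hv,v).$$
The map $\Phi$ preserves entropy, and $K_k$ lowers it by $d\log\lambda\le d\alpha h$.

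For $\mu\in\mathcal D$, consider the problem
$$\text{minimize}\quad\frac{\mathbb E|Q-P|^2}{2\tau}-S(X,Q)\tag{8}$$
over the laws of square-integrable triples $(X,P,Q)$ with $(X,P)\sim\mu$.

**Lemma 1.** *Problem (8) has a minimizer. The law $J\mu$ of $(X,Q)$ is the same for all minimizers and lies in $\mathcal D$. The unique solution of (2) is*
$$\bar\rho_{k+1}=J\big((K_k)_\#\rho_k\big),\qquad\rho_{k+1}=\Phi_\#\bar\rho_{k+1}.$$

*Proof.* The choice $Q=P$ has finite cost. By (4), a minimizing sequence has bounded second moments, so tightness and lower semicontinuity give a minimizer. The first term of (8) is linear in the law and $-S$ is strictly convex, so $J\mu$ is unique.

In the first line of (2) the $x$-marginal is fixed. Hence $F[\nu]=F[\rho_k]=:F$, and the $V$ and $W$ terms of $\mathcal H$ are constant. Completing the square,
$$\frac{|q-v|^2}{2h}+q\cdot F(x)+\frac\alpha2|q|^2=\frac\alpha{2\tau}\Big|q-\frac{v-hF(x)}\lambda\Big|^2+(\text{a function of }x,v).$$
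So this step is (8) for $\mu=(K_k)_\#\rho_k$. For the second line,
$$\frac{|y-x|^2}{2h}-y\cdot v=\frac{|y-x-hv|^2}{2h}+(\text{a function of }x,v),$$
which forces $y=x+hv$. ∎

Let $\xi$ be a centered Gaussian vector in $\mathbb R^d$ with random covariance $2\tau\mathcal E I$, where $\mathcal E$ is exponential with mean $1$. Its law is the kernel of $(1-\tau\Delta)^{-1}$.

**Lemma 2.** *Let $(X,P)\sim\mu\in\mathcal D$ be independent of $\xi$. There are random vectors $Y\sim J\mu$ and $M\in\mathbb R^d$ such that*
$$Y+(0,M)\overset{\rm law}=(X,P+\xi),\qquad\mathbb E[M\mid Y]=0,\qquad\mathbb E|M|^2=\mathsf W_v^2(\mu,J\mu).$$

*Proof.* Let $(X,P,Q)$ minimize (8), and let $u\in C^2(\mathbb R^{2d})$ have bounded Hessian. For small $|\varepsilon|$, the map $(x,v)\mapsto(x,v+\varepsilon\nabla_vu)$ is a diffeomorphism. Applying it to $(X,Q)$ adds $\mathbb E\log\det(I+\varepsilon\nabla_v^2u(X,Q))$ to the entropy. Differentiating (8) at $\varepsilon=0$ gives
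$$\mathbb E\big[(Q-P)\cdot\nabla_vu(X,Q)\big]=\tau\,\mathbb E\,\Delta_vu(X,Q).\tag{9}$$

Let $f$ be smooth and convex with bounded Hessian, and take
$$u(x,v)=\mathbb Ef(x,v+\xi)=\int_0^\infty e^{-s}\,(e^{s\tau\Delta_v}f)(x,v)\,ds.$$
Then $u$ is convex with bounded Hessian, and integration by parts in $s$ gives $f=u-\tau\Delta_vu$. By (9) and convexity,
$$\mathbb Ef(X,P+\xi)-\mathbb Ef(X,Q)=\mathbb E\big[u(X,P)-u(X,Q)-(P-Q)\cdot\nabla_vu(X,Q)\big]\ge0.\tag{10}$$

Strassen's theorem gives $Y\sim J\mu$ and $Y'\overset{\rm law}=(X,P+\xi)$ with $\mathbb E[Y'\mid Y]=Y$. In each coordinate, $\mathbb E(Y_i'-Y_i)^2=\mathbb E(Y_i')^2-\mathbb EY_i^2$. The position components have the same law, so they coincide, and $Y'-Y=(0,M)$. Finally, (10) with $f=|v|^2$ and $u=|v|^2+2d\tau$ gives $\mathbb E|M|^2=\mathbb E|P-Q|^2$. ∎

## 4. Proof of the error estimate

Put
$$a_k=\mathsf W_v^2\big((K_k)_\#\rho_k,\bar\rho_{k+1}\big),\qquad A=\sum_{k=0}^{N-1}a_k.$$

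### Step 1. The scheme as a Markov chain

Take the following independent objects:

- a $\mathsf W_p$-optimal coupling $(Z_0,\tilde Z_0)$ of $\mu_0^N$ and $\mu_0$;
- the Brownian motion $(B_t)_{t\ge0}$ that drives (6);
- times $0=\sigma_0<\sigma_1<\cdots$ with i.i.d. exponential gaps of mean $\lambda h$;
- i.i.d. uniform variables $U_0,U_1,\dots$

The vectors $\xi_k=\lambda^{-1}\sqrt{2\alpha}\,(B_{\sigma_{k+1}}-B_{\sigma_k})$ are i.i.d. copies of $\xi$. For $k\le N$,
$$\mathbb E|B_{\sigma_k}-B_{kh}|^2=d\,\mathbb E|\sigma_k-kh|\le d\big(\lambda h\sqrt k+\alpha kh^2\big)\le C\sqrt h.\tag{11}$$

Suppose $Z_k=(X_k,P_k)\sim\rho_k$ has been constructed from $Z_0$ and $(\xi_j,U_j)_{j<k}$. Apply Lemma 2 to $(K_k)_\#\rho_k$. Then $K_k(Z_k)+(0,\xi_k)$ has the law of $Y+(0,M)$. Use $U_k$ to sample $M_k$ from the conditional law of $M$ given this value of $Y+(0,M)$. Set
$$(X_k,P_{k+1})=K_k(Z_k)+(0,\xi_k-M_k),\qquad Z_{k+1}=\Phi(X_k,P_{k+1}).$$
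Then $(X_k,P_{k+1})\sim\bar\rho_{k+1}$ and $Z_{k+1}\sim\rho_{k+1}$. Also $\mathbb E|M_k|^2=a_k$ and, since $\Phi$ is invertible, $\mathbb E[M_k\mid Z_{k+1}]=0$.

For $j<k$, the vector $M_k$ is a function of $Z_{j+1}$ and of $(\xi_i,U_i)_{i>j}$. The latter family is independent of $(M_j,Z_{j+1})$. Hence $\mathbb E[M_j\cdot M_k]=0$, and
$$\Big\|\sum_{j<k}M_j\Big\|_2^2\le A\qquad(k\le N).\tag{12}$$

Multiplying the velocity recursion by $\lambda=1+\alpha h$ and summing, we obtain
$$\begin{aligned}
X_k&=X_0+h\sum_{j<k}P_{j+1},\\
P_k&=P_0-h\sum_{j<k}\big(F[\rho_j](X_j)+\alpha P_{j+1}\big)+\sqrt{2\alpha}\,B_{\sigma_k}-\lambda\sum_{j<k}M_j.
\end{aligned}\tag{13}$$
Apart from the last sum, this is an Euler scheme for (6).

### Step 2. The martingale is small

Let $s_k=S(\rho_k)$. The competitor $Q=P$ in (8) gives
$$\frac{a_k}{2\tau}\le s_{k+1}-s_k+d\alpha h.\tag{14}$$
This suffices if the initial entropies are bounded below. To avoid that assumption, we treat the first two steps differently.

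Use the competitor $Q=P+G$, with $G\sim\mathcal N(0,\tau I)$ independent of $(X,P)$. Since $S(P+G\mid X)\ge S(G)=\frac d2\log(2\pi e\tau)$, it gives
$$S(P_{k+1}\mid X_k)\ge\frac{a_k}{2\tau}+\frac d2\log(2\pi\tau).$$
Since $X_1=X_0+hP_1$, we have $S(X_1)\ge S(X_1\mid X_0)=S(P_1\mid X_0)+d\log h$. Therefore
$$s_2=S(X_1)+S(P_2\mid X_1)\ge\frac{a_0+a_1}{2\tau}+d\log(2\pi\tau h).$$
Add (14) for $2\le k<N$ and use (4). For $N\ge2$ this yields
$$A\le2\tau\big(s_N+d\alpha T-d\log(2\pi\tau h)\big)\le Ch\big(\log N+\mathbb E|Z_N|\big).\tag{15}$$

### Step 3. Gronwall's lemma

In (6) at time $kh$, replace the integral by the Riemann sums of the form used in (13). By (5) and (7), the error is at most $C\sqrt h$ in $L^p$. Subtract the result from (13) and put $D_k=|Z_k-\tilde Z_{kh}|$. By (5), (11) and (12),
$$D_k\le D_0+R_k+Ch\sum_{j\le k}(D_j+\mathbb ED_j),\qquad\|R_k\|_p\le C\big(h^{1/4}+\sqrt A\big),\tag{16}$$
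where $R_k\ge0$ collects the three errors.

Let $\delta=\max_{k\le N}\|D_k\|_p$, which is finite. For small $h$, the discrete Gronwall lemma gives
$$\delta\le C\big(\|D_0\|_p+h^{1/4}+\sqrt A\big).$$
By (7), $\mathbb E|Z_N|\le C+\delta$, so (15) gives $\sqrt A\le C\sqrt{h\log N}+C\sqrt{h\delta}$. Absorbing the last term by Young's inequality, we get
$$\delta\le C\big(\mathsf W_p(\mu_0^N,\mu_0)+h^{1/4}\big).$$
Times between grid points are covered by (7). This proves (3) for the solution given by (6). ∎

## 5. The limit curve

Two assertions of part (a) remain. Both arguments are standard.

**Absolute continuity.** Let $\mu_0\in\mathcal D$, and run the scheme with $\mu_0^N=\mu_0$. By (3) with $p=2$, the second moments of the $\rho_k$ are bounded. So $K_k$ and $\Phi$ move the measures by at most $Ch$ in $\mathsf W_2$, and
$$\mathsf W_2(\rho_k,\rho_{k+1})\le Ch+\sqrt{a_k}.$$
Summing (14) gives $A\le Ch(1+|S(\mu_0)|)$. Let $g_N$ equal $\mathsf W_2(\rho_k,\rho_{k+1})/h$ on $[kh,(k+1)h)$. Then $(g_N)$ is bounded in $L^2(0,T)$. By the triangle inequality and (3), any weak limit point $g$ satisfies
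$$\mathsf W_2(\mu_s,\mu_t)\le\int_s^tg,\qquad\int_0^Tg^2\le C\big(1+|S(\mu_0)|\big).\tag{17}$$

**Uniqueness.** Park quotes this from the literature; we recall the duality proof. Let $\nu$ be a weak solution starting at $\mu_0$. The drift $\beta_t=b[\nu_t]$ is continuous in $t$ and uniformly Lipschitz in $z$. Let $\beta^\varepsilon$ be its mollification in $z$, so that $|\beta^\varepsilon-\beta|\le C\varepsilon$. Let $Y$ and $Y^\varepsilon$ solve (6) with the prescribed drifts $\beta$ and $\beta^\varepsilon$.

Fix $s\le T$ and $f\in C_c^\infty$, and put $\varphi(t,z)=\mathbb E[f(Y_s^\varepsilon)\mid Y_t^\varepsilon=z]$ for $t\le s$. All spatial derivatives of $\beta^\varepsilon$ are bounded. Hence $\varphi$ is a $C^{1,2}$ solution, with bounded gradient and Hessian, of Kolmogorov's backward equation [7, Chapter 5]
$$\partial_t\varphi+\beta^\varepsilon\cdot\nabla\varphi+\alpha\Delta_v\varphi=0.$$
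Gronwall's lemma gives $|\nabla\varphi|\le C\|\nabla f\|_\infty$, uniformly in $\varepsilon$. After cutoff and mollification we may test the equation for $\nu$ with $\varphi$, and obtain
$$\Big|\int f\,d\nu_s-\mathbb Ef(Y_s^\varepsilon)\Big|\le C\varepsilon\|\nabla f\|_\infty.$$
Letting $\varepsilon\to0$ gives $\nu_s=\operatorname{Law}Y_s$. Thus $Y$ solves (6), and $\nu=\mu$. The theorem is proved. ∎

## 6. Complements on the initial data

Nothing in this section is needed for the theorem.

### Narrow convergence alone is not enough

Take $d=1$ and $V=W=x^2/2$. Let $\mu_0$ be the law of a standard Gaussian vector $G\in\mathbb R^2$. Both (i) and (ii) hold. Let $\mu_0^N$ be the law of $G+(N\theta,0)$, where $\theta$ is an independent Bernoulli variable of mean $1/N$. Then $\mu_0^N\in\mathcal D$, the first moments are bounded, and $\mu_0^N\to\mu_0$ narrowly.

By (3) with $p=1$, the scheme is within $Ch^{1/4}$ of the exact solution started at $\mu_0^N$. For that solution the force is $2x-m(t)$, where the mean position $m$ solves
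$$m''+\alpha m'+m=0,\qquad m(0)=1,\quad m'(0)=0.$$
The solution started at $\mu_0$ has mean zero. Construct both processes from the same $G$ and $B$. On the event $\{\theta=0\}$ they differ by the deterministic vector $(y,y')$, where
$$y''+\alpha y'+2y=m,\qquad y(0)=y'(0)=0.$$
So $\mu_t^N$ converges narrowly to the translate of $\mu_t$ by $(y(t),y'(t))$. Since $y''(0)=1$, this is not $\mu_t$ for small $t>0$.

### It is enough when the interaction force is bounded

**Proposition.** *Suppose $\nabla W$ is bounded, for example $W=0$. If $\mu_0^N\in\mathcal D$ converges narrowly to $\mu_0\in\mathcal P_2$, then $\mu_t^N\to\mu_t$ narrowly for every $t$.*

*Proof.* We first remove the moment from (15), using entropy inequalities of Ruzsa type (cf. [10]). If $\Gamma$ is a nondegenerate Gaussian vector independent of $(Y,Z)$, the chain rule gives
$$S(Y)+S(\Gamma)\le S(Y,Z+\Gamma)\le S(Z+\Gamma)+S(Y-Z-\Gamma).\tag{18}$$
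We bound the last term using the fact that Gaussians maximize entropy for a given second moment. Let $G,G'\sim\mathcal N(0,\tau I)$ be independent of each other and of everything else.

For $k=0$, use the competitor $P+G$ in (8), and apply (18) to $(Q,P,G)$ conditionally on $X$. This gives
$$\frac{a_0}{2\tau}\le\frac d2+S(Q-P-G)-S(G)\le\frac d2+\frac d2\log\Big(1+\frac{a_0}{d\tau}\Big),$$
so $a_0\le3d\tau$.

Put $Z=(X_0,P_1)$, $\Psi_k=K_k\circ\Phi$, $\Gamma_1=(0,G)$, $\Gamma_2=\lambda(-hG',G')$ and $\Gamma=\Gamma_1+\Gamma_2$. Note that $\Psi_1(Z+\Gamma_2)=\Psi_1(Z)+(0,G')$. The competitor $P+G'$ for $k=1$, together with (14) for $k\ge2$, therefore gives
$$A/2\tau\le s_N-S(Z+\Gamma_2)+C.$$
Moreover,
$$S(Z+\Gamma)-S(Z+\Gamma_2)\le S(Z+\Gamma_1)-S(Z)\le d/2.$$
The first inequality is data processing for the mutual information with $\Gamma_1$. The second comes from the competitor $Q+G$ for $k=0$.

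Let $Y=\Psi_1^{-1}\circ\cdots\circ\Psi_{N-1}^{-1}(X_{N-1},P_N)$. Each $\Psi_k^{-1}$ increases entropy and is $(1+Ch)$-Lipschitz. Hence $S(Y)\ge s_N$ and
$$\|Y-Z\|_2\le C\sum_{k<N}\|\xi_k-M_k\|_2\le CN(1+\sqrt A).$$
Since $S(\Gamma)=d\log(2\pi e\tau\lambda h)$, inequality (18) yields
$$A/2\tau\le S(Y)-S(Z+\Gamma)+C\le C\log\big(N(1+A)\big).$$
Thus $A\le Ch\log N$ for large $N$, whatever $\mu_0^N$ is.

Now put $\epsilon_k=\mathbb E(D_k\wedge1)$. By narrow convergence we can choose the initial couplings so that $\epsilon_0\to0$. As $\nabla W$ is bounded and Lipschitz, (16) holds with $\epsilon_j$ in place of $\mathbb ED_j$. Apply Gronwall's lemma pathwise, truncate at $1$, and take expectations:
$$\epsilon_k\le C\Big(\epsilon_0+h^{1/4}+h\sum_{j\le k}\epsilon_j\Big).$$
A second application gives $\max_k\epsilon_k\le C(\epsilon_0+h^{1/4})\to0$. With (7), this proves the claim. ∎

### Infinite initial energy

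Park's theorem assumes $\mu_0\in\mathcal D$, but the limit curve is absolutely continuous for every $\mu_0\in\mathcal P_2$. We use Föllmer's bound [6]: for adapted $u$, the law of $B+\int_0^\cdot u$ has relative entropy at most $\frac12\mathbb E\int_0^T|u|^2$ with respect to Wiener measure.

Apply this conditionally on $\tilde Z_0$. It shows that $\mu_t$ has relative entropy at most $C$ with respect to the time-$t$ law of (6) with drift $(v,0)$. That law is a mixture of Gaussians with density at most $Ct^{-2d}$. With (4), this gives $|S(\mu_t)|\le C(1+|\log t|)$.

Restart the equation at time $2^{-j}T$ and apply (17). The speed of $\mu$ then has integral at most $C\sqrt{j2^{-j}}$ over $[2^{-j}T,2^{1-j}T]$. These bounds are summable, and $\mu$ is $\mathsf W_2$-continuous at $0$. Hence $\mu\in AC([0,T];\mathcal P_2)$.

## References

1. D. Adams, M. H. Duong, G. dos Reis, *Operator-splitting schemes for degenerate, non-local, conservative-dissipative systems*, arXiv:2105.11146.
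2. A. Baradat, J.-D. Benamou, F.-X. Vialard, *Martingale and signed diffusive optimal transport: geodesics and gradient flows*, arXiv:2611.19210.
3. G. Brigati, G. Carlier, J. Dolbeault, F. Quattrocchi, *Nonlinear kinetic Fokker–Planck equations as gradient flows of the free energy*, arXiv:2606.16315.
4. E. A. Carlen, W. Gangbo, *Solution of a model Boltzmann equation via steepest descent in the 2-Wasserstein metric*, Arch. Ration. Mech. Anal. 172 (2004).
5. M. H. Duong, M. A. Peletier, J. Zimmer, *Conservative-dissipative approximation schemes for a generalized Kramers equation*, Math. Methods Appl. Sci. 37 (2014).
6. H. Föllmer, *Time reversal on Wiener space*, Lecture Notes in Math. 1158 (1986). For the form used here, see J. Lehec, *Representation formula for the entropy and functional inequalities*, Ann. Inst. H. Poincaré Probab. Stat. 49 (2013), Proposition 1.
7. A. Friedman, *Stochastic Differential Equations and Applications*, Vol. 1, Academic Press, 1975.
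8. C. Huang, R. Jordan, *Variational formulations for Vlasov–Poisson–Fokker–Planck systems*, Math. Methods Appl. Sci. 23 (2000), 803–843.
9. R. Jordan, D. Kinderlehrer, F. Otto, *The variational formulation of the Fokker–Planck equation*, SIAM J. Math. Anal. 29 (1998), 1–17.
10. I. Kontoyiannis, M. Madiman, *Sumset and inverse sumset inequalities for differential entropy and mutual information*, IEEE Trans. Inform. Theory 60 (2014).
11. S. Park, *A variational perspective on the dissipative Hamiltonian structure of the Vlasov–Fokker–Planck equation*, arXiv:2406.13682.
12. V. Strassen, *The existence of probability measures with given marginals*, Ann. Math. Statist. 36 (1965), 423–439.
13. A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. 1464, Springer, 1991.
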